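\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Aut}{\mathfrak{Aut}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\SSpec}{\mathrm{SSpec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\title{Automorphism group functors of proper superschemes over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Matsumura and Oort, Zubkov proved that the automorphism group functor of a proper superscheme over a field is a locally algebraic group superscheme. We study how far the field can be replaced by a locally Noetherian superscheme $S$. For $X$ proper and flat over $S$, we prove that $\Aut_S(X)$ is a group superscheme if $\dim S\leq 1$, or if $S$ is strictly henselian of dimension two. The same holds over any $S$ if finite subsets of the fibers lie in affine open subsets of $X$, for instance if $X_{ev}$ is projective. The bound on the dimension is sharp: a superscheme of finite type over a field or over $\mathbb{Z}$ satisfies the Matsumura--Oort theorem, together with all its open supersubschemes, if and only if its dimension is at most one. We also answer a question of Zubkov on the kernel of $\Aut(X)_{ev}\to\Aut(X_{ev})$.
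\end{abstract}
\maketitle

\section*{introduction}

Our aim is to find the bases over which automorphism group functors of proper superschemes are representable. Over a field, representability was proved by Matsumura and Oort \cite{mats-oort} for schemes, and by Zubkov \cite[Theorem 17.3]{zub} for superschemes in characteristic different from $2$. Over a Noetherian base it was proved by Grothendieck \cite{gr} for flat projective schemes, and by Bruzzo, Hern\'andez Ruip\'erez and Polishchuk \cite{brp} for flat superprojective superschemes. Neither of the two super theorems contains the other. We prove a theorem that contains both, and we show that the naive common generalization is false.

Let $S$ be a locally Noetherian superscheme, with no restriction on the characteristic, and let $X$ be a proper flat superscheme over $S$. The functor $\Aut_S(X)$ takes an $S$-superscheme $T$ to the group of $T$-automorphisms of $X\times_S T$. Dimension always means the Krull dimension of the underlying space.

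Our first main result (Theorem \ref{main}) is that $\Aut_S(X)$ is a separated group superscheme, locally of finite type over $S$, provided that each point $s\in S$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] $\dim\cO_{S_{ev},s}\leq 1$;
\item[(b)] $\cO_{S_{ev},s}$ is strictly henselian;
\item[(c)] every finite subset of the fiber $X_s$ lies in an affine open subset of $X$.
\end{enumerate}
Condition (a) covers all fields, Dedekind domains and finitely generated Grassmann algebras over them. Condition (c) holds whenever $X_{ev}$ is projective over $S_{ev}$, which is much weaker than superprojectivity.

Our second main result (Theorem \ref{sharp}) is a converse. Let $S$ be of finite type over a field or over $\mathbb{Z}$. If $\dim S\geq 2$, then some open supersubscheme $S'$ of $S$ carries a proper flat superscheme $X$ such that $\Aut_{S'}(X)$ is not a superscheme. The geometric fibers of $X$ are connected reduced projective surfaces. Thus, among these bases, the theorem of Matsumura--Oort and Zubkov holds exactly in dimension at most one. We have not found this result, or the sufficiency of (b) and (c), in the literature even for ordinary schemes.

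The proofs have three ingredients. First, we show that $\Aut_S(X)$ is always an algebraic superspace, and that it is a superscheme as soon as its even part is a scheme. This is the expected super analog of a theorem of Artin \cite{artin}. Super versions of Artin's criteria were established by Ott \cite{ott} in characteristic zero. We do not use them, but thicken the charts of the even part directly. Case (a) then follows from a theorem of Anantharaman \cite{anan}.

Second, in cases (b) and (c) we construct local coordinates on the even part by restricting automorphisms to finite subschemes. Over a field this idea is classical (cf. \cite{mats-oort}). Over a base the finite subschemes need not be flat, and we use Grothendieck duality to find enough linear functionals on them.

Third, for the converse we twist a family of plane cubics so that its smooth locus is not a scheme. The twist is modeled on Raynaud's non-representable torsor under an elliptic curve \cite[XIII.3.2]{ray} (see also \cite{bhatt}). His base is singular, and we use a degenerating curve in order to work over regular surfaces. Non-representability is detected by a numerically trivial curve, as in Hironaka's example \cite[Appendix B, Example 3.4.2]{hart}.

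Sections 1 and 2 contain conventions, quoted results and a lemma on extensions of morphisms. In Section 3 we study the even part of $\Aut_S(X)$; this also leads to a positive answer to \cite[Question 15.5]{zub}. The reduction to the even part is made in Section 4. Sections 5 and 6 deal with conditions (b) and (c), and Sections 7 and 8 with the counterexamples. The main theorems are deduced in Section 9.

\section{Superschemes and algebraic superspaces}

General references for this section are \cite{bh, brp, zub}.

All superrings are super-commutative, and their odd elements have square zero. For a superring $A$ put $J_A=AA_1$ and $\overline{A}=A/J_A$. A superscheme $X$ gives two ordinary schemes with the same underlying space: $X_{ev}$, with structure sheaf $\cO_X/\mathcal{J}_X$, and $X_0$, with structure sheaf $(\cO_X)_0$. If $X$ is of finite type over a Noetherian superring $R$, then $X_0$ is of finite type over $R_0$ and $(\cO_X)_1$ is coherent on $X_0$. Separatedness and properness can then be checked on $X_{ev}$ or on $X_0$. We write $X_A$ for the base change of $X$ to an $R$-superalgebra $A$.

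An \emph{algebraic superspace} is an \'etale sheaf that admits a representable \'etale surjective morphism from a superscheme. By descent of morphisms, $\Aut_S(X)$ is an \'etale sheaf. Its restriction to ordinary $S_{ev}$-schemes is denoted by $\Aut_S(X)_{ev}$. For an ordinary scheme $M$ over an ordinary scheme $T$, we regard $\Aut_T(M)$ as a functor on ordinary $T$-schemes.

We use the following results of ordinary algebraic geometry.
\begin{enumerate}
\item[(A1)] If $M$ is a proper flat scheme over a Noetherian scheme $T$, then $\Aut_T(M)$ is a separated algebraic space, locally of finite type over $T$ (\cite[\S 6]{artin}; \cite[Tag 0D1C and the chapter \emph{Moduli Stacks}]{stack}).
\item[(A2)] Let $Y$ be a proper scheme over a Noetherian ring $B$, and let $\mathcal{G},\mathcal{H}$ be coherent sheaves on $Y$, with $\mathcal{H}$ flat over $B$. The functors $N\mapsto\mathrm{Ext}^i_{\cO_Y}(\mathcal{G},\mathcal{H}\otimes_B N)$ on $B$-modules are coherent, hence commute with arbitrary products. The functor $A\mapsto\Hom_{\cO_{Y_A}}(\mathcal{G}_A,\mathcal{H}_A)$ is an affine $B$-scheme of finite type \cite[Theorems C and D]{hall}.
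\item[(A3)] A separated group algebraic space, locally of finite type over a Noetherian scheme of dimension at most one, is a scheme \cite[Th\'eor\`eme 4.B]{anan}.
\item[(A4)] An algebraic space that is separated and locally quasi-finite over a scheme is a scheme \cite[Tag 03XX]{stack}.
\end{enumerate}

\begin{lm}\label{basic}
Let $X$ be proper and flat over $S=\SSpec(R)$, with $R$ Noetherian, and put $\bF=\Aut_S(X)$.
\begin{enumerate}
\item $\bF$ commutes with filtered direct limits of $R$-superalgebras.
\item Let $I$ be a nilpotent superideal of $A$, let $x\in\bF(A/I)$, and let $f:X_{A/I}\to X$ be the corresponding $S$-morphism. The lifts of $x$ to $\bF(A)$ correspond to the extensions of $f$ to $X_A$, that is, to the morphisms of $R$-superalgebra sheaves $f^{-1}\cO_X\to\cO_{X_A}$ lifting $f^{\sharp}$.
\item For $I$ as above and any morphism $A'\to A/I$ we have
\[\bF(A\times_{A/I}A')=\bF(A)\times_{\bF(A/I)}\bF(A').\]
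\end{enumerate}
\end{lm}
\begin{proof}
An $S$-morphism $X_A\to X$ consists of an $R_0$-morphism $\phi:(X_A)_0\to X_0$ and a linear map $\phi^*(\cO_X)_1\to(\cO_{X_A})_1$, compatible with products and with the elements of $R_1$. Since $X_0$, $(\cO_X)_1$ and $R_1$ are finitely presented, (1) follows from the limit arguments of \cite[\S 8]{ega}.

By flatness, $I^j\cO_{X_A}/I^{j+1}\cO_{X_A}=\cO_{X_{A/I}}\otimes_{A/I}I^j/I^{j+1}$. So an endomorphism of $X_A$ that is invertible modulo $I$ is invertible, which gives (2).

Tensoring with the flat sheaf $\cO_X$ preserves fiber products. Hence $X_{A\times_{A/I}A'}$ is the pushout of the ringed spaces $X_A\leftarrow X_{A/I}\to X_{A'}$, and (3) follows from (2).
\end{proof}

\section{Graphs and square zero extensions}

The following description of extensions is the one used in the infinitesimal study of Hilbert schemes \cite{gr}.

Let $Y$ be a flat separated $S$-superscheme. Let $Z'$ be a closed supersubscheme of an $S$-superscheme $Z$, defined by a superideal sheaf $\mathcal{N}$ with $\mathcal{N}^2=0$, and let $f:Z'\to Y$ be an $S$-morphism. Put $\cO=\cO_{Z\times_S Y}$. The graph $j:Z'\to Z\times_S Y$ of $f$ is a closed immersion, with superideal $\mathcal{K}\subseteq\cO$. Let $\mathcal{I}_f=\mathcal{K}/\mathcal{N}\cO$ be the superideal of the graph in $Z'\times_S Y$. Since $Y$ is flat, $\mathcal{N}\cO=\mathrm{pr}_1^*\mathcal{N}$, whence $\mathcal{N}\cO/\mathcal{N}\mathcal{K}=j_*\mathcal{N}$. We obtain an exact sequence of $\cO_{Z'\times_S Y}$-supermodules
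\begin{equation}\label{seq}
0\to j_*\mathcal{N}\to\mathcal{K}/\mathcal{N}\mathcal{K}\to\mathcal{I}_f\to 0 .
\end{equation}

\begin{lm}\label{graph}
The extensions of $f$ to an $S$-morphism $Z\to Y$ are in bijection with the even splittings of \eqref{seq}, functorially in $(Z,Z',f)$.
\end{lm}
\begin{proof}
A splitting is the same as a superideal $\mathcal{L}$ with $\mathcal{L}+\mathcal{N}\cO=\mathcal{K}$ and $\mathcal{L}\cap\mathcal{N}\cO=\mathcal{N}\mathcal{K}$. The first equality says that $\cO/\mathcal{L}$ reduces to $j_*\cO_{Z'}$ modulo $\mathcal{N}$, and it implies $\mathcal{N}\mathcal{K}=\mathcal{N}\mathcal{L}\subseteq\mathcal{L}$. Given this, the second says that the surjection $j_*\mathcal{N}\to\mathcal{N}(\cO/\mathcal{L})$ is bijective. Together they say that $\mathrm{pr}_1$ maps the supersubscheme defined by $\mathcal{L}$ isomorphically onto $Z$, and that this supersubscheme is the graph of an extension of $f$.
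\end{proof}

\section{The even part of $\Aut_S(X)$}

The functor $\Aut_S(X)_{ev}$ depends only on $X\times_S S_{ev}$. So in this section $S$ is an ordinary Noetherian affine scheme, and all test algebras are purely even. The superscheme $X$ is proper and flat over $S$. By Lemma \ref{basic}(1), it suffices to examine fibers of the morphisms below over Noetherian algebras.

\begin{pr}\label{even}
The morphism $\Aut_S(X)_{ev}\to\Aut_S(X_0)$ is affine and of finite type. In particular, $\Aut_S(X)_{ev}$ is a separated algebraic space, locally of finite type over $S$, and it is a scheme whenever $\Aut_S(X_0)$ is.
\end{pr}
\begin{proof}
The sheaves $\cO_{X_0}$ and $\mathcal{T}=(\cO_X)_1$ are flat over $S$, being direct summands of $\cO_X$. The fiber over $\phi\in\Aut_S(X_0)(A)$ parametrizes pairs of mutually inverse linear maps between $\phi^*\mathcal{T}_A$ and $\mathcal{T}_A$ that respect the product $\mathcal{T}\otimes\mathcal{T}\to\cO_{X_0}$. By (A2), all pairs of linear maps form an affine $A$-scheme of finite type. Each of the conditions is an equality of two morphisms from this scheme to another scheme as in (A2), so it is closed. Now apply (A1).
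\end{proof}

\begin{pr}\label{affine}
If all sheaves $\mathcal{J}_X^l/\mathcal{J}_X^{l+1}$, $l\geq 0$, are flat over $S$, then the morphism $\Aut_S(X)_{ev}\to\Aut_S(X_{ev})$ is affine and of finite type.
\end{pr}
\begin{proof}
Let $X^{\leq l}$ be defined by $\mathcal{J}_X^{l+1}$, and put $E_l(A)=\mathrm{Mor}_S(X^{\leq l}_A,X)$. Then $E_0$ is the endomorphism functor of $X_{ev}$, and for large $l$ the functor $E_l$ is that of $X$.

Take $f\in E_{l-1}(A)$ and form \eqref{seq} for $X_A^{\leq l-1}\subseteq X_A^{\leq l}$. Its outer terms are flat over $A$ and commute with base change, hence so does the whole sequence. By Lemma \ref{graph}, the fiber of $E_l$ over $f$ is the functor of retractions $\mathcal{K}/\mathcal{N}\mathcal{K}\to j_*\mathcal{N}$. Apply (A2) on the ordinary scheme $(X_A^{\leq l-1}\times_S X)_0$. To be even, to commute with odd functions and to be a retraction are closed conditions on a linear map. Thus $E_l\to E_{l-1}$ is affine and of finite type.

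Consequently, the endomorphisms of $X$ over a given $\phi\in\Aut_S(X_{ev})(A)$ form an affine $A$-scheme $E_{\phi}$ of finite type. The automorphisms over $\phi$ form the closed subscheme of $E_{\phi}\times E_{\phi^{-1}}$ on which both compositions, with values in $E_{\mathrm{id}}$, are the identity.
\end{proof}

\section{Reduction of representability to the even part}

Let $X$, $R$ and $\bF$ be as in Lemma \ref{basic}, and put $H=\bF_{ev}$. Fix an \'etale morphism $U=\Spec(B)\to H$. Then $B$ is a finitely generated $\overline{R}$-algebra. Let $\xi\in\bF(B)$ and $f:X_B\to X$ be the corresponding point and morphism.

An \emph{$n$-thickening} is a surjection of $R$-superalgebras $A\to B$ whose kernel $I_A$ satisfies $I_A^{n+1}=0$. Let $L(A)$ be the set of lifts of $\xi$ to $\bF(A)$. Let $\mathcal{D}_n$ be the category of pairs $(A,x)$, where $A$ is an $n$-thickening and $x\in L(A)$. We are going to show that $\mathcal{D}_n$ has an initial object.

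\begin{lm}\label{products}
Let $\{A_i\}$ be any family of $n$-thickenings, and let $A$ be their fiber product over $B$. Then $L(A)=\prod_i L(A_i)$. In particular, $\mathcal{D}_n$ has products.
\end{lm}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $N_i=I_{A_i}^n$ and $N=\prod N_i$; these are $B$-supermodules. Then $A'=A/N$ is the fiber product of the $(n-1)$-thickenings $A_i'=A_i/N_i$. Fix $x'=(x_i')$ in $L(A')=\prod L(A_i')$. We must show that the lifts of $x'$ correspond bijectively to the families of lifts of the $x_i'$.

Put $Y=X_B\times_S X$, let $\mathcal{I}\subseteq\cO_Y$ be the superideal of the graph of $f$, and let $\mathcal{H}=\cO_Y/\mathcal{I}$. Consider the sequence \eqref{seq} for $x'$ and $X_{A'}\subseteq X_A$. Its left term is $\mathcal{H}\otimes_B N$, which is killed by $I_{A'}$, and its right term is flat over $A'$. Tensoring with $B$ over $A'$ therefore gives an exact sequence of $\cO_Y$-supermodules
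\[0\to\mathcal{H}\otimes_B N\to\mathcal{E}\to\mathcal{I}\to 0,\]
and does not change the set of retractions onto the left term. By Lemma \ref{graph}, the lifts of $x'$ correspond to the splittings of this sequence. By functoriality, the analogous extension $\mathcal{E}_i$ for $x'_i$ is the pushout of $\mathcal{E}$ along $N\to N_i$.

Let $\sigma_i:\mathcal{I}\to\mathcal{E}_i$ be splittings. The scheme $Y_0$ is proper over $B$, and $\mathcal{H}$ is flat over $B$. By (A2) for $\mathrm{Ext}^1$, the extension $\mathcal{E}$ splits over $\cO_{Y_0}$. By (A2) for $\Hom$, it has a unique $\cO_{Y_0}$-linear splitting $\sigma$ inducing all $\sigma_i$. The odd component of $\sigma$ is an $\cO_{Y_0}$-linear map $\mathcal{I}\to\mathcal{H}\otimes_B N$, and $a\otimes t\mapsto\sigma(at)-a\sigma(t)$ is an $\cO_{Y_0}$-linear map $(\cO_Y)_1\otimes\mathcal{I}\to\mathcal{H}\otimes_B N$. Both vanish after projection to every $\mathcal{H}\otimes_B N_i$, hence both vanish by (A2). So $\sigma$ is even and $\cO_Y$-linear.
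\end{proof}

\begin{lm}\label{equalizers}
The category $\mathcal{D}_n$ has equalizers.
\end{lm}
\begin{proof}
Let $u,v:(A,x)\to(A',x')$ be two morphisms, and put
\[E_j=\{a\in A\mid u(a)-v(a)\in I_{A'}^j\}.\]
Suppose that $E_j\to B$ is surjective. By flatness, $\cO_{X_{E_j}}$ is the equalizer of the two maps from $\cO_{X_A}$ to $\cO_{X_{A'}}/I^j_{A'}\cO_{X_{A'}}$. Lemma \ref{basic}(2) shows that $L(E_j)\subseteq L(A)$ and $x\in L(E_j)$. For $j=n+1$ this gives the required equalizer. As $E_1=A$, it remains to prove that $E_{j+1}\to B$ is surjective whenever $E_j\to B$ is.

The difference $u-v$ induces an even $R$-derivation $\delta:E_j\to N=I_{A'}^j/I_{A'}^{j+1}$ with kernel $E_{j+1}$. The set $N'=\delta(I_{E_j})$ is a $B$-supersubmodule, and $\delta$ induces a derivation $\overline{\delta}:B\to(N/N')_0$. Since $u$ and $v$ take $x$ to the same point, we have $(1\otimes\delta)x^{\sharp}=0$, whence $(1\otimes\overline{\delta})f^{\sharp}=0$. This means that the points $\mathrm{id}$ and $\mathrm{id}+\overline{\delta}$ of $U$ with values in the square zero extension $B\oplus(N/N')_0$ have the same image in $H$. As $U\to H$ is \'etale, $\overline{\delta}=0$. Thus $\delta(E_j)=\delta(I_{E_j})$, and each element of $B$ has a preimage in $\ker\delta$.
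\end{proof}

Define a functor on $R$-superalgebras by $\bF_U(A)=\bF(A)\times_{H(\overline{A})}U(\overline{A})$.

\begin{pr}\label{chart}
The functor $\bF_U$ is represented by a finitely generated $R$-superalgebra $C$ with $\overline{C}=B$.
\end{pr}
\begin{proof}
By Lemma \ref{basic}(1), each object of $\mathcal{D}_n$ has a subobject whose superalgebra is finitely generated. Such objects form a set up to isomorphism, and $\mathcal{D}_n$ is complete by the two lemmas. By Freyd's theorem \cite[V.6, Theorem 1]{mac}, $\mathcal{D}_n$ has an initial object $(C_n,\xi_n)$. The inclusion of any subobject into it has a section, so $C_n$ is finitely generated.

Since $U\to H$ is \'etale, the surjection $\overline{C_n}\to B$ has a section $\sigma$ that takes $\xi$ to the image of $\xi_n$. By initiality, the projection $C_n\to\overline{C_n}$ coincides with $C_n\to B\stackrel{\sigma}{\to}\overline{C_n}$. Hence $\overline{C_n}=B$ and $I_{C_n}=J_{C_n}$.

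For $n\geq 1$ the quotient $C_n/J_{C_n}^2$ is initial in $\mathcal{D}_1$, so it does not depend on $n$. Suppose that its superideal $J_{C_n}/J_{C_n}^2$ is generated by $r\geq 1$ odd elements. Then the nilpotent superideal $J_{C_n}$ is generated by $r$ odd elements, and $J_{C_n}^{r+1}=0$. Therefore $C=C_r$ is initial in $\mathcal{D}_n$ for all $n\geq r$.

The point $\xi_r$ defines a map $\Hom_R(C,A)\to\bF_U(A)$ over $U(\overline{A})$. Both sides commute with filtered direct limits, so to prove that it is bijective we may assume that $A$ is finitely generated. Then $J_A$ is nilpotent. Fix a point $B\to\overline{A}$ of $U$ and form the thickening $A'=A\times_{\overline{A}}B$. The fiber of $\Hom_R(C,A)$ over this point is the set of morphisms $C\to A'$ over $B$, which is $L(A')$ by initiality. The fiber of $\bF_U(A)$ is also $L(A')$, by Lemma \ref{basic}(3).
\end{proof}

\begin{theorem}\label{reduction}
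Let $X$ be proper and flat over a locally Noetherian superscheme $S$. Then $\Aut_S(X)$ is an algebraic superspace, locally of finite type over $S$. It is a superscheme if and only if $\Aut_S(X)_{ev}$ is a scheme.
\end{theorem}
\begin{proof}
We may assume that $S$ is affine. Given $x\in\bF(A)$, the \'etale $\overline{A}$-scheme $U\times_H\Spec(\overline{A})$ lifts uniquely to an \'etale $A_0$-scheme $V$, because the kernel of $A_0\to\overline{A}$ is a nil ideal. The same invariance of \'etale morphisms shows that
\[\bF_U\times_{\bF}\SSpec(A)=V\times_{\Spec(A_0)}\SSpec(A).\]
So $\bF_U\to\bF$ is representable and \'etale, and it is an open immersion if $U\to H$ is. If $U$ runs over an \'etale (respectively, open) affine covering of $H$, then the affine superschemes $\bF_U$ form an \'etale (respectively, open) covering of $\bF$. Conversely, the even part of a superscheme is a scheme.
\end{proof}

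\section{Lifting functionals with finite support}

In this section and the next three, all schemes are ordinary. Let $(\Lambda,\mathfrak{m},\kappa)$ be a Noetherian local ring, and let $f:M\to\Spec(\Lambda)$ be a proper flat morphism of schemes. We say that $M$ satisfies (AF) if each finite subset of the closed fiber $M_{\kappa}$ lies in an affine open subset of $M$. \emph{Throughout this section we assume that $\Lambda$ is henselian or that $M$ satisfies} (AF).

Let $\Phi$ be the directed set of closed subschemes of $M$ that are finite over $\Lambda$, and put $\rH^p_{\Phi}(-)=\varinjlim_{Z\in\Phi}\rH^p_Z(M,-)$.

\begin{lm}\label{vanishing}
Let $\mathcal{G}$ be a coherent sheaf on $M$ with support $Y$. If $\dim Y_{\kappa}\leq i$, then $\rH^p_{\Phi}(\mathcal{G})=0$ for $p>i$.
\end{lm}
\begin{proof}
If $i<0$, then $Y$ is empty by properness. Let $i\geq 0$, and give $Y$ a scheme structure for which $\mathcal{G}$ is an $\cO_Y$-module. It suffices to embed each closed subset $Z\subseteq Y$, finite over $\Lambda$, in another such subset $Z'$ with $\rH^p_{Z'}(Y,\mathcal{G})=0$ for $p>i$.

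Assume (AF). By prime avoidance, any finite set of non-closed points of $Y_{\kappa}$ lies in an affine open subset of $Y\setminus Z$. Applying this to generic points of components, we choose successively affine open subsets $U_1,\ldots,U_i$ of $Y\setminus Z$ such that $Y_{\kappa}\setminus(U_1\cup\ldots\cup U_j)$ has dimension at most $i-j$. The set $Z'=Y\setminus\bigcup U_j$ contains $Z$. It is proper with finite closed fiber, hence finite over $\Lambda$. By (AF) its closed points lie in an affine open $V\subseteq Y$, so $Z'\subseteq V$. As $V\setminus Z'$ is covered by the $i$ affine schemes $V\cap U_j$, the vanishing follows.

Assume that $\Lambda$ is henselian. Then $Z$ is a disjoint union of local schemes, which we may treat separately. Let $Z$ be local with closed point $z$, and let $V\subseteq Y$ be an affine neighborhood of $z$. By prime avoidance there are $i$ functions on $V$, vanishing on $Z$, whose zero scheme $D$ has finite closed fiber. By \cite[18.5.11]{ega}, $D$ has an open and closed subscheme $Z'$ that contains $z$ and is local and finite over $\Lambda$. Then $Z\subseteq Z'$, and $Z'$ is closed in $Y$. The group $\rH^p_{Z'}(Y,\mathcal{G})$ is a direct summand of $\rH^p_D(V,\mathcal{G})$, which is zero for $p>i$.
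\end{proof}

\begin{pr}\label{lifting}
Let $Z\in\Phi$, and let $\mu:\cO(Z)\to\kappa$ be $\Lambda$-linear. There are $Z'\in\Phi$ containing $Z$ and a $\Lambda$-linear map $\lambda:\cO(Z')\to\Lambda$ whose reduction modulo $\mathfrak{m}$ is the composition $\cO(Z')\to\cO(Z)\stackrel{\mu}{\to}\kappa$.
\end{pr}
\begin{proof}
Let $f^!$ be the right adjoint of $\mathrm{R}f_*$, and put $\omega=f^!\Lambda$. We use the following facts about proper flat morphisms \cite[the chapter \emph{Duality for Schemes}]{stack}. For a finite $\Lambda$-module $N$, the complex $f^!N$ is bounded with coherent cohomology, and $f^!N=\omega\otimes^{\mathrm{L}}_{\Lambda}N$. The complex $f^!\kappa$ is the dualizing complex of the proper $\kappa$-scheme $M_{\kappa}$, so that $\dim\mathrm{Supp}\,\mathcal{H}^{-j}(f^!\kappa)\leq j$ for all $j$.

Suppose that $z\in M_{\kappa}$ lies outside the supports of $\mathcal{H}^{-j}(f^!\kappa)$ for all $j\leq i$. Nakayama's lemma, applied to the top cohomology of $\omega_z$, shows that $\omega_z$ has cohomology only in degrees less than $-i$. The same then holds for $(f^!N)_z$. Hence the support of $\mathcal{H}^{-i}(f^!N)$ meets $M_{\kappa}$ in dimension at most $i$. Lemma \ref{vanishing} and the spectral sequence
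\[\rH^p_{\Phi}(\mathcal{H}^{-i}(f^!N))\Rightarrow\rH^{p-i}_{\Phi}(f^!N)\]
give $\rH^1_{\Phi}(f^!N)=0$. Taking $N=\mathfrak{m}$, we see that $\rH^0_{\Phi}(f^!\Lambda)\to\rH^0_{\Phi}(f^!\kappa)$ is surjective. This is our statement, since
\[\rH^0_{\Phi}(f^!N)=\varinjlim_{Z\in\Phi}\Hom(\cO_Z,f^!N)=\varinjlim_{Z\in\Phi}\Hom_{\Lambda}(\cO(Z),N).\qedhere\]
\end{proof}

\section{Affine neighborhoods of automorphisms}

We keep the notation of Section 5 and put $G=\Aut_{\Spec(\Lambda)}(M)$.

\begin{pr}\label{neighborhoods}
If $\Lambda$ is strictly henselian, or if $M$ satisfies {\rm (AF)}, then every point of $G_{\kappa}$ has an affine open neighborhood in $G$.
\end{pr}
\begin{proof}
Let $K$ be an algebraic closure of $\kappa$. The points with an affine neighborhood form an open set, and each non-empty closed subset of $G_{\kappa}$ has a $K$-point. So it suffices to consider $\gamma_0\in G(K)$. Let $\theta:M_K\to M$ be the corresponding morphism. The tangent space of $G_K$ at $\gamma_0$ is finite dimensional, and it is the space of $\Lambda$-derivations $D:\theta^{-1}\cO_M\to\cO_{M_K}$.

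Suppose that we are given $Z\in\Phi$, a $\Lambda$-linear map $\lambda:\cO(Z)\to\Lambda$, an open set $U\supseteq\theta(Z_K)$ and a function $\phi\in\cO(U)$. Since $Z$ is finite, the condition $\gamma(Z_A)\subseteq U_A$ on $\gamma\in G(A)$ defines an open neighborhood of $\gamma_0$. On it we have the regular function
\[\gamma\mapsto(\lambda\otimes\mathrm{id}_A)(\gamma^{\sharp}(\phi)|_{Z_A})\in A.\]
Its derivative along $D$ is $(\lambda\otimes\mathrm{id}_K)(D\phi|_{Z_K})$. We claim that for any $D\neq 0$ the data can be chosen so that this derivative is not zero.

Choose a closed point of $M_K$ at which $D$ is not zero, and let $z\in M_{\kappa}$ be its image. Let $\Theta$ be the image under $\theta$ of the set of points of $M_K$ over $z$. It is a finite set of closed points of $M_{\kappa}$, and a single point if $\kappa$ is separably closed. In both cases $\Theta$ lies in an affine open set $U'$. There is $\phi'\in\cO(U')$ such that $D\phi'$ has non-zero germ at the chosen point. By Krull's intersection theorem, $D\phi'$ is not zero on $Z'_K$, where $Z'$ is a sufficiently large infinitesimal neighborhood of $z$ in $M_{\kappa}$. Hence there is a linear map $\mu:\cO(Z')\to\kappa$ with $(\mu\otimes\mathrm{id}_K)(D\phi'|_{Z'_K})\neq 0$.

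By Proposition \ref{lifting}, $\mu$ lifts to $\lambda:\cO(Z)\to\Lambda$ for some $Z\supseteq Z'$. If $\Lambda$ is strictly henselian, we replace $Z$ by its connected component at $z$, so that $\theta(Z_K)$ is a single point. In both cases $\theta(Z_K)$ lies in an affine open set $U$. By the Chinese remainder theorem, there is $\phi\in\cO(U)$ that agrees with $\phi'$ to any prescribed order at the points of $\Theta$. If this order is large, the Leibniz rule gives $D\phi|_{Z'_K}=D\phi'|_{Z'_K}$. The claim follows.

Thus finitely many such functions define a morphism from a neighborhood of $\gamma_0$ to an affine space over $\Lambda$ whose tangent map at $\gamma_0$ is injective. On a smaller neighborhood this morphism is unramified, and it is separated by (A1). By (A4), that neighborhood is a scheme.
\end{proof}

\section{A twisted family of plane cubics}

Let $T=\Spec(\Lambda)$ be a Noetherian affine scheme, and let $g,h\in\Lambda$. Assume that $12g-1$ is invertible, and put
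\[b=\frac{h+4g^2}{12g-1},\qquad c=b+5g.\]
Assume also that $1-4c$ and $1+432gh$ are invertible. For arbitrary $g$ and $h$ these assumptions hold near any point of the closed set $Z=\{g=h=0\}=\{g=b=0\}$. All constructions of this section commute with base change.

Let $W\subseteq\mathbb{P}^2_T$ be the Weierstrass cubic
\begin{equation}\label{cubic}
y^2+xy=x^3+gh.
\end{equation}
Its discriminant is $-gh(1+432gh)$. Its singular fibers are the nodal cubics over $gh=0$, with the node at $x=y=0$. The smooth locus $W^{sm}$ is a group scheme, whose translations and inversion extend to $W$ \cite[II.2.7]{dr}.

Consider the \'etale double covering $T'=\Spec(\Lambda[e]/(e^2-e+c))$. Over $Z$ it splits into the parts $e=0$ and $e=1$. Let $T^+\subseteq T'$ be the complement of the second part. Then $T^+\to T$ is \'etale and surjective, and it is an isomorphism over $Z$. We identify $Z$ with its preimage in $T^+$. The formulas
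\[x_0=-g-b,\qquad y_0=g+(b-g)e\]
define a section $\pi=(x_0,y_0)\in W(T^+)$. Indeed, both sides of \eqref{cubic} become equal to $-gb-(b-g)^2c$. As $(1-2e)^2=1-4c$ is invertible, $x_0=y_0=0$ holds exactly on $Z$. So over $T^+\setminus Z$ the section $\pi$ lies in $W^{sm}$, and
\[\iota(p)=-p-\pi\]
is an involution of $W_{T^+\setminus Z}$.

The scheme $T^+\times_T T^+$ is the union of the open diagonal and the preimage of $T\setminus Z$. Hence, by \'etale descent, algebraic spaces over $T^+$ and over $T\setminus Z$ can be glued along any isomorphism over $T^+\setminus Z$. Let $C$ be the algebraic space obtained by gluing $W_{T^+}$ to $W_{T\setminus Z}$ along $\iota$. It is proper and flat over $T$. Let $P$ be its smooth locus over $T$.

Finally, put $q(u_0,u_1)=u_1^2-u_0u_1+cu_0^2$, and define
\[Q=\{q(u_0,u_1)=q(v_0,v_1)=0\}\subseteq\mathbb{P}^3_T,\qquad X(g,h)=C\times_T Q.\]

\begin{pr}\label{family}
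The algebraic space $X=X(g,h)$ is a scheme, proper and flat over $T$. Its geometric fibers are connected reduced projective surfaces. If $\Aut_T(X)$ is a scheme, then $P$ is a scheme.
\end{pr}
\begin{proof}
Over $T'$ the form $q$ is a product of two independent linear forms, and $Q$ becomes a constant cycle of four lines. So $X$ is proper and flat, and its geometric fibers are products of an integral cubic with such a cycle.

The scheme $T'$ is covered by $T^+$ and its image under $e\mapsto 1-e$. Since $C_{T^+}\simeq W_{T^+}$, it follows that $C_{T'}$ is a scheme. Now $Q$ is covered by the open sets $u_0\neq 0$ and $v_0\neq 0$, which map to $T'$ by $e=u_1/u_0$ and $e=v_1/v_0$. Hence $C\times_T Q$ is a scheme.

For a point $p$ of $W^{sm}$, let $\rho_p$ be the automorphism $t\mapsto 2p-t$ of $W$. We have $\iota\rho_p\iota=\rho_{\iota(p)}$. Therefore $p\mapsto\rho_p\times\mathrm{id}_Q$ descends to a morphism $P\to\Aut_T(X)$. It is separated and locally of finite type, since $P$ is so over $T$. Its fibers are finite, because multiplication by $2$ has finite kernel on an elliptic curve and on $\mathbb{G}_m$. The last statement follows from (A4).
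\end{proof}

\section{A numerically trivial curve}

To show that $P$ need not be a scheme, we need a complete curve in the base. We call $(Y,\Gamma,s,f)$ a \emph{test surface} if the following conditions hold:
\begin{enumerate}
\item $Y$ is a separated excellent regular integral scheme of dimension two, $\Gamma\subseteq Y$ is a closed regular integral curve that is proper over a field, and $s\in\Gamma$ is a closed point;
\item $f\in\cO(Y)$ generates the ideal of $\Gamma$ at every point of $\Gamma\setminus\{s\}$, and $1+432f$ is invertible;
\item in $\cO_{Y,s}$ we have $f=gh$ with $g,h\in\mathfrak{m}_s\setminus\mathfrak{m}_s^2$, where $g$ generates the ideal of $\Gamma$ and $h|_{\Gamma}\neq 0$.
\end{enumerate}
Let $T$ be an affine neighborhood of $s$, so small that Section 7 applies to $g$ and $h$, that $g$ vanishes on $\Gamma\cap T$, and that $Z=\{s\}$.

\begin{pr}\label{not a scheme}
For a test surface and any such $T$, the algebraic space $P$ is not a scheme.
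\end{pr}
\begin{proof}
The equation $y^2+xy=x^3+f$ extends $W$ to the whole of $Y$. We embed $P$ in a modification $\widetilde{W}$ of $W$, and show that the exceptional curve of this modification is numerically trivial.

\emph{Step 1: the modification.} Blow up $\mathbb{P}^2_{T^+}$ along $\pi$. The result is a $\mathbb{P}^1$-bundle over the line of directions $(\xi:\eta)$, with $(x,y)=(x_0+\tau\xi,y_0+\tau\eta)$. The equation of $W$, divided by $\tau$, defines a hypersurface $V$, namely
\[F_1+\tau F_2+\tau^2F_3=0,\]
where
\[F_1=(y_0-3x_0^2)\xi+(2y_0+x_0)\eta,\quad F_2=\eta^2+\xi\eta-3x_0\xi^2,\quad F_3=-\xi^3.\]
The morphism $V\to W_{T^+}$ is an isomorphism except over the node of $W_s$. Over $s$ we have $F_1=0$. So $V_s$ is the union of the line $E=\{\tau=0\}$ and the normalization of $W_s$.

Since $F_2$ and $F_3$ have no common zero, $V\to\mathbb{P}^1_{T^+}$ is finite and flat of degree two. Let $\iota_V$ be its canonical involution. It interchanges the two components of $V_s$. Away from $s$ it sends a point $p$ to the third point of $W$ on the line through $p$ and $\pi$, so there it coincides with $\iota$.

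Let $\widetilde{W}$ be the algebraic space, proper over $Y$, obtained by gluing $V$ to $W_{Y\setminus\{s\}}$ along the identity. We regard $E$ as a curve in $\widetilde{W}$. The open immersions
\[W^{sm}_{T\setminus\{s\}}\subseteq W_{Y\setminus\{s\}}\qquad\mbox{and}\qquad W^{sm}_{T^+}\subseteq V\stackrel{\iota_V}{\longrightarrow}V\]
glue to an open immersion $P\to\widetilde{W}$, whose image meets $E$. So it suffices to prove that no affine open subset of $\widetilde{W}$ meets $E$.

\emph{Step 2: $\widetilde{W}$ is regular at all points over $\Gamma$.} Only the points where $\widetilde{W}\to Y$ is not smooth need to be checked. At such a point, let $\mathfrak{n}$ be the maximal ideal of the ambient space, which is smooth over $Y$. Over $\Gamma\setminus\{s\}$ we have $x=y=0$, and the equation of $W$ is congruent to $-f$ modulo $\mathfrak{n}^2$. Over $s$ we have $\tau=F_2=0$, which gives the two points with $\xi=1$ and $\eta=0$ or $\eta=-1$. Modulo $\mathfrak{n}^2$, the equation of $V$ at these points is congruent to $y_0\equiv g$ and to $-x_0-y_0\equiv b\equiv-h$ respectively. By the definition of a test surface, none of these elements lies in $\mathfrak{n}^2$.

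\emph{Step 3: a proper surface over $\Gamma$.} Over $\Gamma$ the cubic $W$ is the constant curve $y^2+xy=x^3$. It has the parametrization
\[\nu:\mathbb{P}^1_{\Gamma}\to W,\qquad x=t^2+t,\quad y=tx,\]
which takes both sections $t=0$ and $t=-1$ to the node. Let $\Sigma$ be the blow-up of $\mathbb{P}^1_{\Gamma}$ along the subscheme supported at $(s,-1)$ and defined there by the ideal $(t+1,h)$. It is an integral surface, proper over a field. Let $E'$ be its reduced exceptional curve.

On $\Gamma\times_Y T^+$ we have $g=0$, whence $b=-h$, $e^2-e=h$, $x_0=h$ and $y_0=-eh$. Therefore
\[x-x_0=(t+e)(t+1-e),\qquad y-y_0=t(x-x_0)+(t+e)h.\]
So the ideal of $\pi$ pulls back to the product $(t+e)\cdot(t+1-e,h)$. Away from $s$ the function $h$ is invertible, and near $s$ it differs from $e$ by a unit. Thus this ideal becomes invertible on $\Sigma\times_Y T^+$, and $\nu$ lifts to a morphism $\Sigma\times_Y T^+\to V$. Gluing it with $\nu$ over $\Gamma\setminus\{s\}$, we get a morphism $\psi:\Sigma\to\widetilde{W}$.

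The function $w=(t+1)/h$ is a coordinate on $E'$. The slope
\[\frac{\eta}{\xi}=\frac{y-y_0}{x-x_0}=t+\frac{h}{t+1-e}\]
restricts on $E'$ to $-1+1/(w+1)$. Hence $\psi$ maps $E'$ isomorphically onto $E$.

\emph{Step 4: the contradiction.} Let $\Gamma_0$ and $\Gamma_{-1}$ be the strict transforms in $\Sigma$ of the sections $t=0$ and $t=-1$. Both are sections over $\Gamma$. Their compositions with $\psi$ agree on $\Gamma\setminus\{s\}$, hence everywhere, as $\widetilde{W}$ is separated. On the other hand, on $\Sigma$ we have
\[\mathrm{div}\Big(\frac{t+1}{t}\Big)=\Gamma_{-1}+mE'-\Gamma_0,\qquad m=\mathrm{ord}_s(h|_{\Gamma})>0.\]
Let $\mathcal{L}$ be a line bundle on the regular locus of $\widetilde{W}$. This locus is open, and it contains $\psi(\Sigma)$ by Step 2. The bundle $\psi^*\mathcal{L}$ has equal degrees on $\Gamma_0$ and $\Gamma_{-1}$, and it has degree zero on a principal divisor. It follows that $\deg(\mathcal{L}|_E)=0$.

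Suppose that an affine open subset $U$ meets $E$. We may assume that $U$ is regular and connected. Choose $\phi\in\cO(U)$ that vanishes at some, but not all, points of $E\cap U$. The reduced closure $D$ of $\{\phi=0\}$ in the regular locus of $\widetilde{W}$ has pure codimension one, so it is an effective Cartier divisor. It meets $E$ and does not contain $E$. Thus $\deg(\cO(D)|_E)>0$, a contradiction.
\end{proof}

\begin{lm}\label{surfaces}
Let $Y'$ be an integral scheme of dimension two, of finite type over a field or over $\mathbb{Z}$. There is a test surface $(Y,\Gamma,s,f)$ such that a neighborhood of $s$ is isomorphic to an open subscheme of $Y'$.
\end{lm}
\begin{proof}
We may shrink $Y'$, so let it be affine and regular. It is of finite type over a field, or else flat over $\mathbb{Z}$. By resolution of singularities of excellent surfaces \cite{lip}, $Y'$ is open in a regular integral scheme $Y$, projective over this field or over $\mathbb{Z}$. Choose an integral closed curve $\Gamma\subseteq Y$ that meets $Y'$; in the second case take a component of a closed fiber. Then $\Gamma$ is proper over a field. After blowing up singular points of $\Gamma$ and shrinking $Y'$, we may assume that $\Gamma$ is regular. Fix a closed point $s\in\Gamma\cap Y'$. Let $z$ be the canonical section of $\cO_Y(\Gamma)$, and let $\mathcal{A}$ be an ample line bundle on $Y$.

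By the Riemann--Roch theorem there is $r>0$ such that every line bundle of degree at least $r$ on $\Gamma$ has a section that does not vanish at $s$. Choose $d$ with
\[\deg(\mathcal{A}^d|_{\Gamma})\geq 2r+\deg s,\qquad\rH^1(Y,\mathcal{A}^d(-\Gamma))=0.\]
Then choose $n\geq d$ such that $\rH^1(Y,\mathcal{A}^n(-\Gamma))=0$, and such that $\mathcal{A}^n(-\Gamma)$ and $\mathcal{A}^{n-2d}(\Gamma)$ are globally generated.

Let $m\geq 1$ be the largest integer with $\deg(\mathcal{A}^n|_{\Gamma})-m\deg s\geq r$. There is a section $\alpha$ of $\mathcal{A}^n$ whose divisor on $\Gamma$ is $ms+D$, where $D$ is effective, $s\notin D$ and $\deg D<r+\deg s$. Adding, if necessary, the product of $z$ with a section of $\mathcal{A}^n(-\Gamma)$, we may assume that $\alpha\notin\mathfrak{m}_s^2\mathcal{A}^n$. By the choice of $d$, there is a section $\beta$ of $\mathcal{A}^d$ that vanishes on the subscheme $D$ and not at $s$. Let $\gamma$ be a section of $\mathcal{A}^{n-2d}(\Gamma)$ that does not vanish at $s$. The rational function
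\[f=\frac{z\alpha}{\beta^2\gamma}\]
satisfies condition (3).

Let $p\neq s$ be a closed point of $\Gamma$. Trivialize the line bundles near $p$, and complete $z$ to a regular system of parameters $z,w$. Let $a_1,a_2,a_3$ be the orders at $p$ of the restrictions of $\alpha,\beta,\gamma$ to $\Gamma$. Since $a_2\geq a_1$, the number $k_p=2a_2+a_3-a_1$ is at least $\max(a_1,a_2,a_3)$. It is zero for almost all $p$.

Blow up $k_p$ times, each time at the point over $p$ on the strict transform of $\Gamma$. At the resulting point of $\Gamma$, the elements $z'=z/w^{k_p}$ and $w$ are regular parameters, and $z'$ defines $\Gamma$. An element of $\cO_{Y,p}$ of order $a\leq k_p$ on $\Gamma$ has the form $w^a\epsilon+z\epsilon'$ with $\epsilon$ invertible. It equals $w^a(\epsilon+z'w^{k_p-a}\epsilon')$, which is $w^a$ times a unit of the new local ring. Hence, up to a unit,
\[f=z'w^{k_p+a_1-2a_2-a_3}=z'.\]
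Do this for all $p\neq s$, and replace $Y$ by an open neighborhood of $\Gamma$ on which $f$ is regular and $1+432f$ is invertible. Nothing has changed near $s$, and condition (2) now holds.
\end{proof}

\begin{rem}
For $Y'=\mathbb{A}^2_{\Bbbk}$ one can take for $g$ and $h$ the two coordinates, and blow up twice at the infinite point of the line $g=0$. For $Y'=\Spec(\mathbb{Z}[t])$ one can take for $g$ a prime number, put $h=t$, and blow up once at the infinite point of the fiber $g=0$.
\end{rem}

\section{The Matsumura--Oort theorem over a base}

\begin{theorem}\label{main}
Let $X$ be a proper flat superscheme over a locally Noetherian superscheme $S$. Assume that each $s\in S$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] $\dim\cO_{S_{ev},s}\leq 1$;
\item[(b)] $\cO_{S_{ev},s}$ is strictly henselian;
\item[(c)] every finite subset of $X_s$ lies in an affine open subset of $X$.
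\end{enumerate}
Then $\Aut_S(X)$ is a separated group superscheme, locally of finite type over $S$. In particular, this holds if $\dim S\leq 1$, if $S_{ev}$ is the spectrum of a strictly henselian local ring of dimension two, or if $X_{ev}$ is locally projective over $S_{ev}$.
\end{theorem}
\begin{proof}
We may assume that $S$ is affine; condition (c) is preserved, by prime avoidance. The scheme $M=(X\times_S S_{ev})_0$ is proper and flat over $S_{ev}$. By Theorem \ref{reduction} and Proposition \ref{even}, it suffices to show that the algebraic space $G=\Aut_{S_{ev}}(M)$ is a scheme.

Let $\gamma$ be a point of $G$ over $s$, and put $\Lambda=\cO_{S_{ev},s}$. Then $\gamma$ has an affine open neighborhood in $G_{\Lambda}$. In case (a) this follows from (A3), and in cases (b) and (c) from Proposition \ref{neighborhoods}. Now $\Spec(\Lambda)$ is the limit of the affine neighborhoods $S'$ of $s$ in $S_{ev}$. So this open set comes from a quasi-compact open subspace of some $G_{S'}$, which is affine if $S'$ is small enough \cite[the chapter \emph{Limits of Algebraic Spaces}]{stack}. Hence $\gamma$ has an affine open neighborhood in $G$.
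\end{proof}

\begin{theorem}\label{sharp}
Let $S$ be a superscheme of finite type over a field or over $\mathbb{Z}$. The following conditions are equivalent:
\begin{enumerate}
\item for every open $S'\subseteq S$ and every proper flat superscheme $X$ over $S'$, the functor $\Aut_{S'}(X)$ is a group superscheme;
\item the same holds for those $X$ whose geometric fibers are connected reduced projective surfaces;
\item $\dim S\leq 1$.
\end{enumerate}
If $S$ is an ordinary scheme, the equivalence remains true with ordinary schemes $X$ and their ordinary automorphism functors.
\end{theorem}
\begin{proof}
Theorem \ref{main} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial.

Assume that $\dim S\geq 2$. Choose an integral closed subscheme $Y'\subseteq S_{ev}$ of dimension two. Lemma \ref{surfaces} gives a point $s\in Y'$ and elements $g,h\in\cO_{Y',s}$ coming from a test surface. Lift them to elements $g,h\in R_0$, where $S'=\SSpec(R)$ is an affine neighborhood of $s$ in $S$. After shrinking $S'$, the assumptions of Section 7 hold for $\Lambda=R_0$. Put
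\[X=X(g,h)\times_{\Spec(R_0)}S'.\]
By Proposition \ref{family}, this is a proper flat superscheme over $S'$, with geometric fibers as in (2). It is an ordinary scheme if $S$ is.

If $\Aut_{S'}(X)_{ev}$ were a scheme, then so would be its base change $\Aut_T(X_T)$ to a small affine neighborhood $T$ of $s$ in $Y'$. This contradicts Propositions \ref{family} and \ref{not a scheme}. So $\Aut_{S'}(X)$ is not a superscheme, and (2) fails.
\end{proof}

Over a field we also obtain more than representability. In \cite[Question 15.5]{zub} Zubkov asks whether the kernel $\mathfrak{N}_t$ of $\Aut(X)_{ev}\to\Aut(X_{ev})$, or a certain closed subgroup $\mathfrak{N}_{t,1}$ of it, is always algebraic. Both are.

\begin{cor}
Let $X$ be a proper superscheme over a field. The morphism $\Aut(X)_{ev}\to\Aut(X_{ev})$ is affine and of finite type, so its kernel is an affine algebraic group scheme. If $\Aut(X_{ev})$ is algebraic (respectively, affine), then so is $\Aut(X)$.
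\end{cor}
\begin{proof}
Over a field the flatness assumption of Proposition \ref{affine} is automatic. For the last statement, apply Proposition \ref{chart} to a finite affine open covering of $\Aut(X)_{ev}$, which consists of a single chart in the affine case.
\end{proof}

The fibers of $X(g,h)$ have four irreducible components, and the proof that $X(g,h)$ is a scheme uses this in an essential way. We do not know the answer to the following question.

\begin{question}
Let $X$ be proper and flat over a Noetherian superscheme $S$, with geometrically irreducible fibers. Is $\Aut_S(X)$ a superscheme?
\end{question}

\end{document}
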